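\documentclass[11pt]{article}
\usepackage{latexsym, amsfonts, amsmath, amssymb}

\newcommand{\Div}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\uB}{\underline{B}}
\newcommand{\Id}{\mathrm{Id}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rmk}{Remark}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Global Steady Subsonic Euler Flows through\\
Infinitely Long Nozzles: a Short Proof by Sliding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We give a short proof of the theorem of Xie and Xin on
steady subsonic Euler flows with vorticity in an infinitely long plane
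nozzle. The key step is a sliding argument that compares any two
solutions of a truncated problem for the stream function. It needs no
smallness, no divergence structure and no information on the far fields.
Uniqueness, positivity of the horizontal velocity, the behavior at both
ends of the nozzle and continuous dependence on the mass flux all follow
from it, without energy estimates or Lagrangian coordinates. The proof
also sharpens the theorem: the flows always approach the sonic state as
the mass flux increases to its critical value.

\section{Introduction and Main Results}\label{Sintro}

Steady subsonic flow of a gas was first understood in the irrotational
case, where it is governed by one elliptic equation. Flows past a profile
were constructed by Shiffman \cite{Shiffman} and Bers \cite{Bers}, and
flows through infinitely long plane nozzles by Xie and Xin \cite{XX1}.
When there is vorticity, the system also has a hyperbolic mode. In
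\cite{XX}, Xie and Xin absorbed this mode into an equation for the stream
function, and proved existence and uniqueness of subsonic nozzle flows
with small vorticity up to a critical mass flux. Their approach rests on
energy estimates. It was extended to the full Euler system by Chen, Deng
and Xiang \cite{CDX}, and to large vorticity, under a convexity condition,
by Du, Xie and Xin \cite{DXX}.

For polytropic gases with given upstream velocity and entropy, Chen,
Huang, Wang and Xiang \cite{CHWX} removed the convexity condition. Their
work is the closest to ours, since they exclude stagnation points by a
shifting argument. They obtain the far fields and uniqueness separately,
in Lagrangian coordinates, and they also use equations for the pressure
and the flow angle. Recently Chen, Deng and You \cite{CDY} worked in
Lagrangian coordinates throughout. They continue the flow in the amplitude
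of the walls until it nears the sonic state or its horizontal momentum
degenerates, and they identify the downstream state by translations and
uniqueness.

The sliding method is due to Berestycki and Nirenberg \cite{BN}. Hamel and
Nadirashvili \cite{HN} used it to show that incompressible flows in a strip
which stay away from stagnation are shear flows. Related comparison
arguments were applied to incompressible nozzle flows in \cite{LLSX} and
to subsonic jets in \cite{LSTX}.

In this paper we show that one application of the sliding method, made
before anything is known about the far fields, gives the whole theorem of
\cite{XX}.

The density $\rho$ and the velocity $\bu=(u,v)$ obey
\begin{equation}\label{euler}
\Div(\rho\bu)=0,\qquad \Div(\rho\bu\otimes\bu)+\nabla p(\rho)=0,
\end{equation}
where $p\in C^2(0,\infty)$, $p'>0$ and $p''\geq0$. We write $q=|\bu|$ and
$c=\sqrt{p'(\rho)}$. We fix an enthalpy $h$, with
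$h'(\rho)=p'(\rho)/\rho$, and put $B_0=\inf h\geq-\infty$. The nozzle is
$\Omega=\{f_1(x_1)<x_2<f_2(x_1)\}$, where, for some $\alpha\in(0,1)$ and
$a<b$,
\begin{equation}\label{nozzle}
\begin{gathered}
f_1<f_2,\qquad \|f_i\|_{C^{2,\alpha}(\R)}<\infty,\\
\lim_{x_1\to-\infty}(f_1,f_2)=(0,1),\qquad
\lim_{x_1\to+\infty}(f_1,f_2)=(a,b).
\end{gathered}
\end{equation}
A {\it flow} is a solution $(\rho,u,v)\in C^1(\Omega)\cap C(\bar\Omega)$
of (\ref{euler}) with $\rho>0$ on $\bar\Omega$. We impose the slip
condition and prescribe the mass flux $m$ through every cross section $l$,
\begin{equation}\label{bc}
\bu\cdot\vec n=0\ \text{ on }\partial\Omega,\qquad
\int_l\rho\bu\cdot\vec n\,dl=m.
\end{equation}
We also prescribe Bernoulli's function at the entrance,
\begin{equation}\label{bern}
h(\rho)+q^2/2\to B(x_2)\quad\text{as }x_1\to-\infty .
\end{equation}

\begin{thm}\label{main}
Assume (\ref{nozzle}) and let $\uB>B_0$. There is $\delta_0>0$ with the
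following property. If
\begin{equation}\label{assB}
\inf_{[0,1]}B=\uB,\quad B'(0)\leq0\leq B'(1),\quad
\|B'\|_{C^{0,1}([0,1])}=\delta\leq\delta_0,
\end{equation}
then there is $\hat m\geq2\delta_0^{1/8}$ such that the following hold for
$m\in(\delta^{1/4},\hat m)$.
\begin{enumerate}
\item (Existence) There is a flow satisfying (\ref{bc}) and (\ref{bern}).
\item (Subsonicity and positive horizontal velocity) This flow satisfies
\begin{equation}\label{subsonic}
\sup_{\bar\Omega}(q^2-c^2(\rho))<0,\qquad u>0\ \text{ in }\bar\Omega .
\end{equation}
\item (Regularity and far fields) The $C^{1,\alpha}(\Omega)$ norms of
$\rho$, $u$, $v$ are finite, and
\begin{align}
(\rho,u,v)&\to(\rho_0,u_0(x_2),0)\quad\text{as }x_1\to-\infty,\label{up}\\
(\rho,u,v)&\to(\rho_1,u_1(x_2),0)\quad\text{as }x_1\to+\infty,\label{down}
\end{align}
together with their first derivatives, uniformly for $x_2$ in compact
subsets of $(0,1)$ and $(a,b)$ respectively. The constants $\rho_0,\rho_1$
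and the profiles $u_0$, $u_1(a+\cdot)$ are positive and are determined by
$m$, $B$ and $b-a$.
\item (Uniqueness) No other flow satisfies (\ref{bc}), (\ref{bern}) and
(\ref{subsonic}) and has an upstream limit of the form (\ref{up}).
\item (Critical mass flux) $\sup_{\bar\Omega}(q^2-c^2(\rho))\to0$ as
$m\uparrow\hat m$.
\end{enumerate}
\end{thm}

\begin{rmk}
{\rm Statements 1--4 are those of \cite[Theorem 1]{XX}, and statement 5 is
stronger. In \cite{XX} it is assumed in addition that $B'(0)=B'(1)=0$, and
the conclusion is that either statement 5 holds or the uniformly subsonic
flows cannot be continued past $\hat m$. Like \cite{XX}, we do not claim
nonexistence for every $m>\hat m$.}
\end{rmk}

\begin{rmk}
{\rm We take the framework from \cite{XX}: the stream function, a subsonic
truncation in the manner of \cite{Shiffman,Bers}, exhaustion by bounded
domains, limits of translates, and Hopf's lemma at the walls. No result of
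\cite{XX} is used. Besides the maximum principle and Hopf's lemma, we quote
only the general facts (E1) and (E2) in Section \ref{Sexist}, on which
\cite{XX} also relies.

The proof in \cite{XX} has four energy arguments: a Liouville theorem in
the strip, uniqueness for an ordinary differential equation, uniqueness in
the nozzle, and the sign of $u$. Proposition \ref{slide} replaces all
four, and the downstream state need not be constructed in advance.
Proposition \ref{slide} also gives uniqueness for the truncated problem
itself, which is not available in \cite{XX}. This reduces the study of the
critical flux to the continuity of one real function.}
\end{rmk}

\begin{rmk}
{\rm The proof uses the smallness of $\sup|B'|$ only; the Lipschitz
constant of $B'$ need only be finite. It also applies unchanged when the
lower bound $\delta^{1/4}$ for $m$ is replaced by
$2h^{-1}(\uB)\,\delta^{1/2}$.}
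\end{rmk}

Section \ref{Sform} derives the equation for the stream function, and
Section \ref{Sexist} solves a truncated version of it. Section
\ref{Sslide} contains the sliding argument. Section \ref{Seuler} returns
to the Euler equations, and Section \ref{Scrit} finds $\hat m$ and
completes the proof.

\section{Stream-Function Formulation}\label{Sform}

We begin with Bernoulli's law. Since $h'=c^2/\rho$ and $c$ is positive and
nondecreasing, we have $h(\infty)=\infty$, and either $c(0+)=0$ or
$B_0=-\infty$. Hence both $h+c^2/2$ and $h$ are increasing bijections of
$(0,\infty)$ onto $(B_0,\infty)$. Denote their inverses by
$\varrho(s)<\bar\varrho(s)$. A state with $h(\rho)+q^2/2=s$ is subsonic
exactly when $\rho>\varrho(s)$, and it satisfies
\[
\rho^2q^2=I(\rho,s):=2\rho^2(s-h(\rho)).
\]
For $\rho>\varrho(s)$ we have $\partial_\rho I=4\rho(s-h-c^2/2)<0$. So on
$[\varrho(s),\bar\varrho(s)]$ the function $I(\cdot,s)$ decreases from a
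positive value $\Sigma^2(s)$ to $0$. On the open set
\[
\cS=\{(\xi,s)\in\R^2\times(B_0,\infty):\ |\xi|<\Sigma(s)\}
\]
the equation $I(R,s)=|\xi|^2$ therefore has a unique solution
$R(\xi,s)>\varrho(s)$. By the implicit function theorem $R\in C^2(\cS)$.
Put
\[
G=c^2(R)-|\xi|^2/R^2\ \text{ in }\cS,\qquad G=0\ \text{ outside }\cS .
\]
Then $G>0$ in $\cS$. Moreover $G$ is continuous on
$\R^2\times(B_0,\infty)$, because $R\to\varrho(s)$ at the points where
$|\xi|=\Sigma(s)$.

Next we determine the upstream state. Let $\rho_*=\bar\varrho(\uB)$ and
$J=[\uB,\uB+1]$. Take $\delta_0\leq1$ so small that
\begin{equation}\label{small}
2\rho_*\delta_0^{1/4}\leq1,\qquad
I(\varrho(\uB+\delta_0),\uB)>4\delta_0^{1/4}.
\end{equation}
Both hold for all small $\delta_0$, since $\Sigma(\uB)>0$. One more
restriction on $\delta_0$ will be made in Section \ref{Scrit}. Let $B$
satisfy (\ref{assB}), so that $\bar B:=\max B\leq\uB+\delta$. Then
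$I(\varrho(\bar B),\uB)>4\delta_0^{1/4}$, and in particular
$\varrho(\bar B)<\rho_*$. The function
\[
Q(r)=\int_0^1\sqrt{I(r,B(y))}\,dy,\qquad \varrho(\bar B)\leq r\leq\rho_*,
\]
is continuous and strictly decreasing, with
\[
Q(\rho_*)\leq2\rho_*\delta^{1/2}\leq\delta^{1/4}
<2\delta_0^{1/8}<Q(\varrho(\bar B))=:\bar m .
\]
For $m\in\cI:=(\delta^{1/4},\bar m]$ we may thus define
\[
\rho_0=Q^{-1}(m),\qquad u_0=\sqrt{2(B-h(\rho_0))},\qquad
\psi_0(x_2)=\int_0^{x_2}\rho_0u_0(y)\,dy .
\]
The function $(\rho_0u_0)^2$ takes the value $m^2$, and its oscillation is
at most $2\rho_*^2\delta\leq m^2/2$. Hence
\begin{equation}\label{psi0}
m/2\leq\psi_0'\leq2m .
\end{equation}
Let $\kappa:[0,m]\to[0,1]$ be the inverse of $\psi_0$, extended by $0$ on
$(-\infty,0)$ and by $1$ on $(m,\infty)$. Set
\[
\cB=B\circ\kappa,\qquad W=(B'/\psi_0')\circ\kappa .
\]
Then $\cB$ takes values in $J$, and $\cB'=W$ on $[0,m]$. By (\ref{assB})
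and (\ref{psi0}),
\begin{equation}\label{W}
W\leq0\ \text{on }(-\infty,0],\qquad W\geq0\ \text{on }[m,\infty),\qquad
|W|\leq\frac{2\delta}{m}\leq\frac{m}{2\rho_*^2}.
\end{equation}
It also follows from (\ref{psi0}) that $\cB$ and $W$ are Lipschitz on
$\R$, with constants locally bounded in $m\in\cI$, and that $\psi_0'$,
$\cB$ and $W$ depend continuously on $m$ in the supremum norm.

For a function $\psi$ write $G[\psi]=G(\nabla\psi,\cB(\psi))$. If
$G[\psi]>0$, we say that $\psi$ {\it induces} the field
\begin{equation}\label{induce}
\rho=R(\nabla\psi,\cB(\psi)),\qquad \rho\bu=(\psi_{x_2},-\psi_{x_1}).
\end{equation}
This field satisfies $h(\rho)+q^2/2=\cB(\psi)$ and $c^2-q^2=G[\psi]$. If
$m<\bar m$, then $\rho_0>\varrho(\bar B)$, so $\psi_0$ induces the shear
flow $(\rho_0,u_0,0)$. If $m=\bar m$, then $G[\psi_0]=0$ where $B=\bar B$.

\begin{prop}\label{equiv}
Let $\psi$ be $C^2$ on an open set, with $0\leq\psi\leq m$, $G[\psi]>0$
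and $\nabla\psi\neq0$. The field (\ref{induce}) solves (\ref{euler}) if
and only if
\begin{equation}\label{stream}
\Delta\psi-\frac{\bu\cdot D^2\psi\,\bu}{c^2}=\rho^2W(\psi).
\end{equation}
\end{prop}
\begin{pf}
The continuity equation holds by construction. Let
$\omega=v_{x_1}-u_{x_2}$. The left side of the momentum equation, divided
by $\rho$, is
\[
(\bu\cdot\nabla)\bu+\nabla h(\rho)=\nabla\big(h(\rho)+q^2/2\big)
+\omega(-v,u)=\big(W(\psi)+\omega/\rho\big)\nabla\psi .
\]
Differentiate $h(\rho)+|\nabla\psi|^2/(2\rho^2)=\cB(\psi)$ in the direction
$\nabla\psi$, and use
$\nabla\psi\otimes\nabla\psi=\rho^2(q^2\Id-\bu\otimes\bu)$. This gives
\[
(c^2-q^2)\frac{\nabla\rho\cdot\nabla\psi}{\rho}
=\rho^2q^2W(\psi)-q^2\Delta\psi+\bu\cdot D^2\psi\,\bu .
\]
Since $-\rho\omega=\Delta\psi-\nabla\rho\cdot\nabla\psi/\rho$, we obtain
\[
-\rho^2(c^2-q^2)\big(W(\psi)+\omega/\rho\big)
=c^2\Delta\psi-\bu\cdot D^2\psi\,\bu-c^2\rho^2W(\psi),
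\]
and the equivalence follows.
\end{pf}

\section{Existence for a Modified Boundary Value Problem}\label{Sexist}

Fix $\eps>0$. For $(\xi,s)\in\R^2\times J$ put $\xi^\perp=(\xi_2,-\xi_1)$
and
\[
\chi=\min\{1,(2G/\eps-1)^+\},\qquad
A=\Id-\chi\,\frac{\xi^\perp\otimes\xi^\perp}{R^2c^2(R)},\qquad k=\chi R^2,
\]
with $A=\Id$ and $k=0$ outside $\cS$. The support of $\chi$ is a compact
subset of $\cS$. Hence $A$ and $k$ are bounded and Lipschitz, $k\geq0$,
and $\lambda\Id\leq A\leq\Id$ for some $\lambda>0$. These bounds depend
only on $\eps$, $p$ and $\uB$.

Let $\cN$ consist of the horizontal translates of $\Omega$ and the two
strips $\Omega^-=\R\times(0,1)$ and $\Omega^+=\R\times(a,b)$. By
(\ref{nozzle}), the widths of these domains lie between two positive
constants, and every sequence in $\cN$ has a subsequence whose walls
converge in $C^2_{\rm loc}$ to those of a member of $\cN$. For
$D=\{g_1(x_1)<x_2<g_2(x_1)\}\in\cN$ and $m\in\cI$, we look for
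$\psi\in C^2(D)\cap C(\bar D)$ such that
\begin{equation}\label{P}
\left\{
\begin{array}{l}
A_{ij}(\nabla\psi,\cB(\psi))\,\partial_{ij}\psi
=k(\nabla\psi,\cB(\psi))\,W(\psi),\quad 0\leq\psi\leq m\quad\text{in }D,\\[1mm]
\psi=0\ \text{ on }x_2=g_1,\qquad \psi=m\ \text{ on }x_2=g_2 .
\end{array}\right.
\end{equation}
Where $G[\psi]\geq\eps$, this equation is (\ref{stream}).

We use two standard facts about uniformly elliptic equations in the plane.
In both, $(a_{ij})$ is symmetric and $\lambda\Id\leq(a_{ij})\leq\Id$.

\medskip
\noindent(E1) {\it Let $U\subset\R^2$ be a bounded domain with the exterior
sphere condition, and let $a_{ij}$ and $F$ be bounded Lipschitz functions
on $\R^2\times\R$. Then
$a_{ij}(\nabla w,w)\partial_{ij}w=F(\nabla w,w)$ has a solution in
$C^2(U)\cap C(\bar U)$ with any given continuous boundary values.}

\medskip
\noindent(E2) {\it Let $D\in\cN$, $\tau\in\R$ and
$U_r=D\cap\{|x_1-\tau|<r\}$. Let $w\in C^2(U_{2r})\cap C(\bar U_{2r})$ be
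constant on each wall and solve $a_{ij}(x)\partial_{ij}w=F(x)$. Then
\begin{equation}\label{C1}
\|w\|_{C^{1,\mu}(\bar U_r)}\leq C(\sup|w|+\sup|F|),
\end{equation}
where $\mu\in(0,\alpha]$ and $C$ depend only on $\lambda$, $r$ and
$\Omega$. If $a_{ij},F\in C^\sigma(\bar U_{2r})$ with
$0<\sigma\leq\alpha$, then $w\in C^{2,\sigma}(\bar U_r)$, with a bound
depending only on $\lambda$, $r$, $\Omega$, $\sigma$, $\sup|w|$ and the
$C^\sigma$ norms of $a_{ij}$ and $F$.}

\medskip
Statement (E1) is a case of \cite[Theorem 12.5]{GT}. In the interior,
(\ref{C1}) is the Morrey--Nirenberg estimate \cite[Theorem 12.4]{GT}. Near
a wall one applies that estimate, in the usual way, to $w-\ell$, where
$\ell$ is the affine approximation of order $1+\mu$ at the nearest wall
point. This approximation, with a $C^\mu$ bound for its gradient along the
wall, is given by Krylov's boundary estimate; see
\cite[Theorem 1.1]{SS}. The last part of (E2) is Schauder theory
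\cite[Lemma 6.18, Corollaries 6.3 and 6.7]{GT}.

\begin{prop}\label{exist}
For $D\in\cN$ and $m\in\cI$, problem (\ref{P}) has a solution. Every
solution satisfies
\begin{equation}\label{est}
|\nabla\psi|\leq C_1m,\qquad\|\psi\|_{C^{2,\alpha}(\bar D)}\leq C_2 .
\end{equation}
Here $C_1\geq2$ depends only on $\eps$, $p$, $\uB$ and $\Omega$, while
$C_2$ is independent of $D$ and locally bounded in $m\in\cI$.
\end{prop}
\begin{pf}
Suppose that $\psi$ satisfies (\ref{P}) in some $U_8$. By (\ref{W}) the
right side of the equation is bounded by $Cm$, so (\ref{C1}) gives
$\|\psi\|_{C^{1,\mu}(\bar U_4)}\leq C_1m$. The coefficients and the right
side are then $C^\mu$ functions of $x$, and (E2) bounds $\psi$ in
$C^{2,\mu}(\bar U_2)$. They are therefore Lipschitz, and (E2) bounds
$\psi$ in $C^{2,\alpha}(\bar U_1)$. This proves (\ref{est}).

By (E1) the equation has a solution $\psi_L$ in $D\cap\{|x_1|<L\}$ with
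boundary values $m(x_2-g_1)/(g_2-g_1)$. By (\ref{W}),
$A_{ij}\partial_{ij}\psi_L\geq0$ where $\psi_L>m$, and
$A_{ij}\partial_{ij}\psi_L\leq0$ where $\psi_L<0$. The maximum principle
gives $0\leq\psi_L\leq m$. The local bounds above now apply, so a
subsequence of $\psi_L$ converges to a solution of (\ref{P}) as
$L\to\infty$.
\end{pf}

The bound (\ref{est}) and the Arzel\`a--Ascoli theorem give the following
compactness property.

\medskip
\noindent(C) {\it Let $\psi_n$ solve (\ref{P}) in $D_n\in\cN$ with flux
$m_n\to m\in\cI$. Along a subsequence, $D_n\to D\in\cN$ and $\psi_n$
converges to a solution $\psi$ of (\ref{P}) in $D$ with flux $m$.}

\medskip
\noindent The convergence is in $C^2$ on compact subsets of
$\R\times[0,1]$, in the variables $(x_1,(x_2-g_1)/(g_2-g_1))$ of each
domain. In particular, if $x^n\in\bar D_n$ and $x^n\to x$, then the
derivatives of $\psi_n$ of order at most two at $x^n$ converge to those of
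$\psi$ at $x$.

\section{Uniqueness, Monotonicity and Far Field Behavior of the Stream
Function}\label{Sslide}

We need the strong maximum principle in a form that survives passage to a
limit. Hopf's barrier gives this directly.

\begin{lem}\label{hopf}
Let $U$ be open and connected, and fix $\lambda,K>0$. Suppose that on each
closed disc in $U$ the function $w$ is a uniform limit of $C^2$ functions
$w_n\geq0$ satisfying
\[
a^n_{ij}\partial_{ij}w_n\leq K(|\nabla w_n|+w_n),\qquad
\lambda\Id\leq(a^n_{ij})\leq\Id .
\]
Then either $w\equiv0$ or $w>0$ in $U$.
\end{lem}
\begin{pf}
Suppose that $w$ is positive at the center of a closed disc in $U$, say
$\{|x|\leq r\}$. There are $\theta>0$ and $r'\in(0,r)$ such that
$w_n\geq\theta$ on $\{|x|\leq r'\}$ for large $n$. Let
$\zeta=\theta(e^{-N|x|^2}-e^{-Nr^2})$, with $N>0$ so large that
$4\lambda N^2r'^2-4N>K(2Nr+1)$. Then
\[
a^n_{ij}\partial_{ij}\zeta>K(|\nabla\zeta|+\zeta)\quad\text{for }
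r'\leq|x|\leq r .
\]
A negative minimum of $w_n-\zeta$ on the disc would lie in $r'<|x|<r$.
There $w_n<\zeta$, $\nabla w_n=\nabla\zeta$ and $D^2w_n\geq D^2\zeta$,
which contradicts the inequality for $w_n$. Hence $w_n\geq\zeta$, and
$w\geq\zeta>0$ in the open disc. So $\{w>0\}$ is both open and closed in
$U$.
\end{pf}

\begin{prop}\label{slide}
For $D\in\cN$ and $m\in\cI$, the solution of (\ref{P}) is unique, and
$\psi_{x_2}>0$ in $\bar D$.
\end{prop}
\begin{pf}
Step 1. The walls. Since $W$ is Lipschitz, $W(0)\leq0\leq W(m)$ and
$k\geq0$, every solution satisfies
\[
A_{ij}\partial_{ij}\psi\leq K\psi,\qquad
A_{ij}\partial_{ij}(m-\psi)\leq K(m-\psi)
\]
for some $K>0$. By Lemma \ref{hopf}, $0<\psi<m$ in $D$. Thus $\psi=0$ only
on the lower wall and $\psi=m$ only on the upper wall. The walls are $C^2$
graphs on which $\psi$ is constant, so Hopf's boundary point lemma
\cite[Lemma 3.4]{GT} gives $\psi_{x_2}>0$ on $\partial D$.

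Step 2. Sliding. Let $\psi$ and $\varphi$ be solutions in $D$, possibly
equal. With $e_2=(0,1)$ and $t\geq0$, set
\[
w_t(x)=\psi(x+te_2)-\varphi(x),\qquad D^t=\{g_1<x_2<g_2-t\}.
\]
The equation does not involve $x$ explicitly, its coefficients are
Lipschitz, and $D^2\varphi$ is bounded. Subtracting the equations for
$\psi(\cdot+te_2)$ and $\varphi$, we get
\begin{equation}\label{diff}
|a^t_{ij}\partial_{ij}w_t|\leq K(|\nabla w_t|+|w_t|)\quad\text{in }D^t,
\end{equation}
where $a^t$ is $A$ evaluated along $\psi(\cdot+te_2)$, and $K$ does not
depend on $t$. Define
\[
T=\sup\{t\geq0:\ w_t(x)\leq0\text{ for some }x
\text{ with }x,\,x+te_2\in\bar D\}.
\]
The set contains $0$ and is bounded. We claim that $T=0$.

Suppose that $T>0$. Letting $t\downarrow T$ shows that $w_T\geq0$ in
$D^T$. Choose $t_n\to T$ and $x^n$ with $w_{t_n}(x^n)\leq0$. Translate
$D$, $\psi$ and $\varphi$ horizontally so that $x^n$ lies on the
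$x_2$-axis, and apply (C). In the limit we obtain a domain in $\cN$ and
two solutions in it, which in this paragraph we again call $D$, $\psi$ and
$\varphi$, and a point $x^0$ such that
\[
w_T\geq0\ \text{ in }D^T,\qquad x^0,\,x^0+Te_2\in\bar D,\qquad
w_T(x^0)\leq0 .
\]
Since $T>0$, the point $x^0+Te_2$ is not on the lower wall and $x^0$ is
not on the upper wall. By Step 1,
\[
0<\psi(x^0+Te_2)\leq\varphi(x^0)<m .
\]
So neither point is on a wall. Hence $x^0\in D^T$ and $w_T(x^0)=0$. By
(\ref{diff}) and Lemma \ref{hopf}, $w_T$ vanishes on the component of
$D^T$ containing $x^0$. By continuity it vanishes at the point $y$ of the
lower wall directly below $x^0$. But $w_T(y)=\psi(y+Te_2)>0$. This proves
the claim.

For the original solutions we thus have $w_t>0$ in $D^t$ for all $t>0$.
Letting $t\to0$ gives $\psi\geq\varphi$, and by symmetry $\psi=\varphi$.

Step 3. Strict monotonicity. The functions $w_t/t$ are positive, satisfy
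(\ref{diff}), and converge to $\psi_{x_2}$ locally uniformly in $D$ as
$t\to0$. Since $\psi_{x_2}\not\equiv0$, Lemma \ref{hopf} gives
$\psi_{x_2}>0$ in $D$.
\end{pf}

Denote the solution of (\ref{P}) in $\Omega$ by $\psi^{m,\eps}$, and the
solutions in $\Omega^\pm$ by $\psi^\pm$.

\begin{prop}\label{far}
\begin{enumerate}
\item[(i)] The functions $\psi^\pm$ depend only on $x_2$. As
$x_1\to\pm\infty$, we have $\psi^{m,\eps}\to\psi^\pm$ together with the
derivatives of order at most two, locally uniformly in $x_2$.
\item[(ii)] The functions $\psi^{m,\eps}$ and $\nabla\psi^{m,\eps}$ depend
continuously on $m\in\cI$ in the supremum norm on $\bar\Omega$.
\end{enumerate}
\end{prop}
\begin{pf}
(i) A horizontal translate of $\psi^\pm$ is again a solution in
$\Omega^\pm$, so it equals $\psi^\pm$. Let $\tau_n\to\pm\infty$. By (C), a
subsequence of $\psi^{m,\eps}(x_1+\tau_n,x_2)$ converges to a solution in
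$\Omega^\pm$, and this solution must be $\psi^\pm$.

(ii) Otherwise there are $m_n\to m$ and $x^n\in\bar\Omega$ such that the
values or the gradients of $\psi^{m_n,\eps}$ and $\psi^{m,\eps}$ at $x^n$
stay a fixed distance apart. Translate $x^n$ to the $x_2$-axis and apply
(C) to both sequences. The limits are two different solutions with flux
$m$ in the same domain, contrary to Proposition \ref{slide}.
\end{pf}

\section{Existence and Uniqueness of Euler Flows}\label{Seuler}

Call a flow {\it admissible} if it satisfies (\ref{bc}), (\ref{bern}) and
(\ref{subsonic}), and converges pointwise as $x_1\to-\infty$ to some state
$(\tilde\rho_0,\tilde u_0(x_2),0)$ with $\tilde\rho_0$ a positive
constant. We call $\inf_{\bar\Omega}(c^2-q^2)$ its {\it margin}. Whether
the truncation can be removed is decided by
\[
d_\eps(m)=\min\Big\{\inf_{\bar\Omega}G[\psi^{m,\eps}],\
\min_{[0,1]}G[\psi_0]\Big\}.
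\]
The function $G$ is uniformly continuous on $\R^2\times J$. So Proposition
\ref{far}(ii) and Section \ref{Sform} show that
\begin{equation}\label{d}
d_\eps\ \text{is continuous on }\cI,\qquad d_\eps(\bar m)=0 .
\end{equation}

\begin{prop}\label{back}
Let $m\in\cI$ and $\eps>0$.
\begin{enumerate}
\item[(i)] If $d_\eps(m)\geq\eps$, then $\psi^{m,\eps}$ induces an
admissible flow with flux $m$, for which statement 3 of Theorem \ref{main}
holds.
\item[(ii)] Any admissible flow with flux $m$ and margin at least $\eps$
is induced by $\psi^{m,\eps}$, and its margin equals $d_\eps(m)$.
\end{enumerate}
\end{prop}
\begin{pf}
(i) Write $\psi=\psi^{m,\eps}$. Since $G[\psi]\geq\eps$, the function
$\psi$ solves (\ref{stream}). By Propositions \ref{equiv} and \ref{slide}
it induces a flow satisfying (\ref{subsonic}), and the boundary values of
$\psi$ give (\ref{bc}). The pair $(\nabla\psi,\cB(\psi))$ is bounded in
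$C^{1,\alpha}$ and stays in a compact subset of $\cS$, where $R$ is $C^2$.
Hence $\rho$, $u$ and $v$ are bounded in $C^{1,\alpha}$.

By (\ref{d}) we have $m<\bar m$, so $\psi_0$ induces the solution
$(\rho_0,u_0,0)$ of (\ref{euler}). As $G[\psi_0]\geq\eps$, Proposition
\ref{equiv} shows that $\psi_0$ solves (\ref{P}) in $\Omega^-$. Thus
$\psi^-=\psi_0$. Now Proposition \ref{far}(i) gives (\ref{up}) with first
derivatives, and hence (\ref{bern}).

Passing to the limit downstream, we get $G[\psi^+]\geq\eps$. So $\psi^+$
induces a subsonic solution $(\rho_1,u_1,0)$ of (\ref{euler}) depending
only on $x_2$, and (\ref{down}) holds with first derivatives. Proposition
\ref{slide} gives $u_1>0$ on $[a,b]$, and the vertical momentum equation
shows that $\rho_1$ is constant. Since $\cB(\psi^+)$ takes the values
$\uB$ and $\bar B$, we have $\varrho(\bar B)<\rho_1<\rho_*$. Finally
$(\psi^+)'=\sqrt{I(\rho_1,\cB(\psi^+))}$, that is,
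\[
x_2-a=\int_0^{\psi^+(x_2)}\frac{dz}{\sqrt{I(\rho_1,\cB(z))}} .
\]
The integrand is strictly increasing in
$\rho_1\in(\varrho(\bar B),\rho_*)$. So the case $x_2=b$ determines
$\rho_1$ from $m$, $B$ and $b-a$. The formula then determines
$\psi^+(a+\cdot)$, and with it $u_1(a+\cdot)$.

(ii) By the continuity equation and (\ref{bc}), there is
$\psi\in C^2(\Omega)\cap C^1(\bar\Omega)$ with $\nabla\psi=\rho(-v,u)$,
equal to $0$ on the lower wall and to $m$ on the upper wall. As
$\psi_{x_2}>0$, we have $0\leq\psi\leq m$, and each level set of $\psi$ is
a graph over the whole $x_1$-axis. The momentum equation gives
$\bu\cdot\nabla(h(\rho)+q^2/2)=0$. Therefore
\[
h(\rho)+q^2/2=\beta(\psi)
\]
for some function $\beta$. Restricting to the closed cross section $x_1=0$
shows that $\beta$ is continuous on $[0,m]$. In particular $h(\rho)$ is
bounded above, so $\rho$ and $q<c(\rho)$ are bounded. By dominated
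convergence,
\[
\lim_{x_1\to-\infty}\psi(x_1,x_2)=\int_0^{x_2}\tilde\rho_0\tilde u_0\,dy,
\qquad \int_0^1\tilde\rho_0\tilde u_0\,dy=m .
\]
On $(0,1)$ we have $h(\tilde\rho_0)+\tilde u_0^2/2=B$ and
$0\leq\tilde u_0<c(\tilde\rho_0)$. Hence
$\tilde\rho_0\in[\varrho(\bar B),\rho_*]$ and $Q(\tilde\rho_0)=m$, which
gives $(\tilde\rho_0,\tilde u_0)=(\rho_0,u_0)$. Now (\ref{bern}) reads
$\beta\circ\psi_0=B$, so $\beta=\cB$ on $[0,m]$.

Being subsonic, the flow is therefore induced by $\psi$, and
$G[\psi]=c^2-q^2\geq\eps$. By Proposition \ref{equiv}, $\psi$ solves
(\ref{P}), so $\psi=\psi^{m,\eps}$. Since $G[\psi_0]$ is the upstream
limit of $G[\psi]$, we have $d_\eps(m)=\inf G[\psi]$, which is the margin.
\end{pf}

\section{Existence of the Critical Mass Flux}\label{Scrit}

We now prove Theorem \ref{main}. Let $\cM$ be the set of $m\in\cI$ for
which an admissible flow exists. Given two admissible flows with the same
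flux $m\in\cM$, apply Proposition \ref{back} with $\eps$ the smaller of
their margins. The two flows coincide and satisfy statement 3. Thus
statements 1--4 hold for every $m\in\cM$.

Step 1. Small fluxes belong to $\cM$. Let $\eps_0=c^2(\rho_*)/2$. For
$s\in J$ we have $G(0,s)=c^2(\bar\varrho(s))\geq2\eps_0$. So there is
$\eta>0$ such that $G(\xi,s)\geq\eps_0$ for $|\xi|\leq\eta$ and $s\in J$.
Let $C_1$ be the constant in (\ref{est}) for $\eps=\eps_0$. Both $\eta$
and $C_1$ depend only on $p$, $\uB$ and $\Omega$, so we may require, in
addition to (\ref{small}), that
\[
2C_1\delta_0^{1/8}\leq\eta .
\]
If $\delta^{1/4}<m\leq2\delta_0^{1/8}$, then (\ref{est}) and (\ref{psi0})
give $|\nabla\psi^{m,\eps_0}|\leq\eta$ and $\psi_0'\leq\eta$. Hence
$d_{\eps_0}(m)\geq\eps_0$, and $m\in\cM$ by Proposition \ref{back}(i).

Step 2. Definition of $\hat m$. Let $m\in\cM$, and let $2\eps$ be the
margin of its flow. Then $d_\eps(m)=2\eps$ by Proposition \ref{back}(ii).
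By (\ref{d}), $m\neq\bar m$, and $d_\eps>\eps$ near $m$. So $\cM$ is open
and does not contain $\bar m$. Together with Step 1, this shows that
$\cI\setminus\cM$ is a nonempty compact subset of
$[2\delta_0^{1/8},\bar m]$. Let $\hat m$ be its least element. Then
$\hat m\geq2\delta_0^{1/8}$ and $(\delta^{1/4},\hat m)\subset\cM$.

Step 3. The sonic limit. If statement 5 fails, there are $\eps>0$ and
fluxes $m_n\uparrow\hat m$ whose flows have margin at least $\eps$. Then
$d_\eps(m_n)\geq\eps$ by Proposition \ref{back}(ii), and
$d_\eps(\hat m)\geq\eps$ by (\ref{d}). Proposition \ref{back}(i) now gives
$\hat m\in\cM$, a contradiction. This completes the proof of Theorem
\ref{main}.\hfill$\Box$

\end{document}
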